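\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\parskip=\medskipamount
\def\onehalf{{\textstyle\frac12}}
\def\R{{\mathbb R}}
\def\Id{\mathrm{Id}}
\def\ep{\varepsilon}
\def\cV{{\mathcal V}}
\def\cP{{\mathcal P}}
\def\tr{\mathop{\rm tr}}
\def\cof{\mathop{\rm cof}}

\newtheorem{prop}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{dfn}{\bf Definition}
\newtheorem{cor}{\bf Corollary}
\newtheorem*{thm}{\bf Theorem}

\begin{document}

\title{Corresponding mechanical systems\\ and Hamilton-Jacobi separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} {\small Two mechanical systems correspond if they have
the same trajectories, run through with different time laws. In 1894
Painlev\'e asked for all such pairs. Two mechanisms are classical:
Appell's, which underlies the theory of cofactor systems, and Darboux's.
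We solve Painlev\'e's problem locally for all natural systems with
$n\geq4$ degrees of freedom whose equipotential hypersurfaces are not
quasi-umbilical, and for all analytic natural systems with $n\geq3$ which
have a non-resonant equilibrium. Near a generic point, every corresponding
pair is then given by explicit separation relations involving two
polynomials. If one of the polynomials is a constant, the classical
transformations are recovered. The other cases provide, for every
$n\geq3$, correspondences which cannot be composed of classical ones.}
\end{quote}

\section{Introduction}

The idea that a change of time can turn one mechanical system into a quite
different one goes back at least to Appell's use of central projections
\cite{Appell}. Behind his examples lies a pair of metrics with the same
unparametrized geodesics. Such pairs were described by Levi-Civita
\cite{LC}, and they are encoded by what is now called a special conformal
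Killing tensor (scKt). The cofactor systems of Lundmark \cite{Lundmark} and
of Crampin and Sarlet \cite{CS} are the systems which become conservative
under such a change of metric and time \cite{Benenti} (see also
\cite{Albouy}). When two conservative representations are available, the
scKt generates quadratic integrals and separation variables \cite{MT,MB}.
Sarlet and Waeyaert \cite{SW} showed that this mechanism survives a strong
degeneration: it reduces even the time-dependent part of a driven cofactor
system to an autonomous system of St\"ackel type.

In all of this work, the geodesics are preserved by assumption. One would
like to know what is left of the theory without that assumption. What is
the most general way in which two mechanical systems can have the same
trajectories, and does it still lead to separation of variables? The first
question is Painlev\'e's problem of {\sl corresponding systems\/}
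\cite{Painleve}. Apart from Appell's transformations, Painlev\'e had at his
disposal those of Darboux \cite{Darboux}, which change the metric
conformally and were later rediscovered as St\"ackel transforms \cite{BKM}.
He showed that correspondences give rise to quadratic integrals, and he
announced a classification for two degrees of freedom, with the examples of
Appell and Darboux as the main cases (see \cite{AZ} for the history).
Levi-Civita's paper \cite{LC} solves the problem in every dimension when no
forces act. The general equations were taken up again in \cite{Thomas,LA},
but we know of no classification for three or more degrees of freedom in
the presence of forces.

We obtain such a classification for natural, i.e.\ conservative, systems.
In the generic situation it reads as follows. Take functions $\rho_i(x_i)$,
$u_i(x_i)$, $v_i(x_i)$ and integers $d_1,d_2\geq0$ with $d_1+d_2=n-1$, and
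impose on two polynomials $P_1,P_2$, of degrees at most $d_1,d_2$, the
relations
\begin{equation}
u_i\,P_1(\rho_i)+v_i\,P_2(\rho_i)=\onehalf p_i^2,\qquad i=1,\ldots,n.
\label{intro}
\end{equation}
The two {\sl leading\/} coefficients serve as energy and coupling constant
of one natural system. The two {\sl constant\/} terms do the same for a
second system, with momenta $p_i/\rho_i$. These two systems correspond.

Our main result, the Theorem of Section~6, is the converse. For $n\geq4$,
every correspondence is locally of this kind, possibly with blocks of
variables in place of single variables, provided that the equipotential
hypersurfaces have no principal curvature of multiplicity $n-2$ or more. A
second sufficient condition applies also for $n=3$; it holds for every
analytic system with a non-resonant equilibrium. So separability is indeed
forced by the coincidence of trajectories, but scKts account only for the
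case $d_1d_2=0$. We show by an example that the remaining cases lead out of
the class generated by the transformations of Appell and Darboux.

Some restriction on the force is necessary for this result, as the
isotropic oscillator shows. The systems which fail both of our conditions
are not classified here, and neither are nonconservative systems.

The starting equations in Proposition~\ref{basic} are in substance due to
Painlev\'e. Separation relations which contain several polynomials are
familiar from bi-Hamiltonian theory \cite{Blaszak}, and for separation in
blocks we refer to \cite{CR}. Our use of the pair symmetry of the curvature
is modelled on the force-free theory in \cite{BKiM}, and the use of
Kronecker's normal form is inspired by \cite{GZ}. What appears to be new is
that relations of the form (\ref{intro}) produce correspondences when
$d_1d_2>0$, and that there are no others.

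Section~2 contains the definitions and the equations which replace the scKt
condition. They involve two symmetric tensors, and in Section~3 we prove
that these commute. Section~4 describes the model pairs. In Section~5 we
associate to two commuting tensors a flat connection with a spectral
parameter. Its parallel sections provide the two polynomials in Section~6,
where the results are summed up. Section~7 is devoted to examples, and two
computations are carried out in an Appendix.

\section{Preliminaries}

All data are smooth, all metrics are positive definite, and
$n=\dim M\geq3$. We work locally, away from the zeros of the forces. A
natural system $(g,V)$ will be written with a coupling constant $\ep$:
\[
H=\onehalf g^{-1}(p,p)+\ep V,\qquad \nabla_\xi\xi=\ep F,\qquad
F=-\mathop{\rm grad}V,
\]
where $\xi$ is the velocity. For $\ep\neq0$, only the sign of $\ep$ matters
for the trajectories. The metric $g$ is used to identify vectors with
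1-forms, and symmetric 2-tensors with self-adjoint operators. We put
$\mu=-dV$ and $B=\nabla\mu$, so that $B$ is minus the Hessian of $V$. Our
convention for wedge products is
$(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$.

\begin{dfn}
The systems $(g,V)$ and $(\bar g,\bar V)$ on $M$ correspond if there is an
open set ${\mathcal U}\subset TM$, projecting onto $M$, with the following
property. Every motion of $(g,V)$ with $\ep=1$ and with velocity in
${\mathcal U}$ becomes, after a change of time, a motion of
$(\bar g,\bar V)$ for some non-zero value of its coupling constant.
\end{dfn}

\begin{prop}\label{basic}
If $(g,V)$ and $(\bar g,\bar V)$ correspond, there exist functions $\Phi$
and $W\neq0$ and a symmetric 2-tensor $q$ such that, with $\phi=d\Phi$ and
$w=q(F,\cdot)$,
\begin{gather}
\bar\nabla_XY-\nabla_XY=\phi(X)Y+\phi(Y)X+q(X,Y)F,\qquad
\bar F=e^{-4\Phi}W^{-1}F, \label{Delta}\\
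dW=-2Ww,\qquad (\nabla_\xi q)(\xi,\xi)=2w(\xi)\,q(\xi,\xi)
\quad\mbox{for all }\xi. \label{Killing}
\end{gather}
The operator $J$ defined by $\bar g=e^{2\Phi}g(J^{-1}\cdot,\cdot)$
satisfies
\begin{equation}
\begin{split}
g((\nabla_XJ)Y,Z)={}&-g(X,Y)\,J\phi(Z)-g(X,Z)\,J\phi(Y)\\
&-q(X,JY)\,\mu(Z)-q(X,JZ)\,\mu(Y).
\end{split}\label{DJ}
\end{equation}
The functions
\begin{equation}
E=W\bigl(\ep+q(\xi,\xi)\bigr),\qquad
I=\onehalf e^{-2\Phi}g(J^{-1}\xi,\xi)+\bar V E \label{EI}
\end{equation}
are first integrals of $(g,V)$. With $d\bar t=e^{2\Phi}dt$, every motion of
$(g,V)$ is a motion of $(\bar g,\bar V)$ with momentum $\bar p=J^{-1}p$,
coupling constant $E$ and energy $I$.
\end{prop}
\begin{proof}
Put $\Delta=\bar\nabla-\nabla$. If $d\bar t=s\,dt$ is the change of time
for a motion in ${\mathcal U}$, then
\begin{equation}
F+\Delta(\xi,\xi)=\bar\ep s^2\bar F+(\dot s/s)\,\xi. \label{change}
\end{equation}
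Hence $(F+\Delta(\xi,\xi))\wedge\xi\wedge\bar F=0$. This is a polynomial
identity in $\xi$, so its parts of degree one and three vanish separately.
As $n\geq3$, the first part gives $F=\nu\bar F$ for a function $\nu\neq0$.
The second says that $\Delta(\xi,\xi)$ is proportional to $\xi$ in the
quotient space $T_xM/\R F$. That space has dimension at least two, so the
factor is linear in $\xi$. Thus
$\Delta(\xi,\xi)=2\phi(\xi)\xi+q(\xi,\xi)F$ for a 1-form $\phi$ and a
symmetric tensor $q$.

For $\xi$ not parallel to $F$, equation (\ref{change}) now splits into
$\bar\ep s^2=\nu(1+q(\xi,\xi))$ and $\dot s/s=2\phi(\xi)$. Differentiate
the first relation along the motion, use the second, and separate the
degrees in $\xi$. This gives $d\log|\nu|=4\phi-2w$ and the second equation
in (\ref{Killing}). The trace $(n+1)\phi+w$ of $\Delta$ is exact as well,
because both connections preserve a volume. Therefore $\phi=d\Phi$, and we
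put $W=\nu e^{-4\Phi}$.

Equation (\ref{DJ}) is a transcription of $\bar\nabla\bar g=0$, and
(\ref{Killing}) says that $\dot E=0$. Finally, $\bar\xi=e^{-2\Phi}\xi$
satisfies $\bar\nabla_{\bar\xi}\bar\xi=E\bar F$ by (\ref{Delta}), which
gives the remaining assertions.
\end{proof}

The two classical cases are easily recognized. If $q=0$, the metrics have
the same geodesics and we speak of an {\sl Appell transformation}. Equation
(\ref{DJ}) is then the scKt condition, and the existence of $\bar V$ is the
cofactor condition $d((\cof J)\mu)=0$. A {\sl Darboux transformation\/} is
given by
\[
\bar g=(\alpha V+\beta)\,g,\qquad
\bar V=\frac{\gamma V+\delta}{\alpha V+\beta},\qquad
\alpha\delta-\beta\gamma\neq0 .
\]
It amounts to replacing $(H,\ep)$ by two independent linear combinations
with constant coefficients.

For a symmetric 2-tensor $S$, define a 2-form by
\[
[S](X,Y)=S(JX,Y)-S(X,JY).
\]
It vanishes if and only if $S$ commutes with $J$. We further put
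$\psi=w-\phi$.

\begin{lemma}\label{lemB}
We have $[B]=3\,\mu\wedge J\psi$.
\end{lemma}
\begin{proof}
Let $f=J^{-1}\mu$. Then $-d\bar V=e^{-2\Phi}W^{-1}f$, so that
$df+2\psi\wedge f=0$. By (\ref{DJ}), modulo terms symmetric in $X,Y$,
\[
(\nabla_Xf)(Y)\equiv f(X)\phi(Y)+w(X)f(Y)+B(X,J^{-1}Y).
\]
Hence $3(\psi\wedge f)(X,Y)+B(X,J^{-1}Y)-B(J^{-1}X,Y)=0$. It remains to
replace $X,Y$ by $JX,JY$.
\end{proof}

\section{A curvature identity and the commutation of $J$ and $q$}

Nothing in Proposition~\ref{basic} says that $J$ and $q$ commute, and we
shall see in Section~7 that they need not. The purpose of this section is
to show that they can fail to do so only for very special forces.

\begin{dfn}
The force is planar at $x$ if, for some $b\in\R$, the image of $B-b\,\Id$
lies in a 2-plane which contains $F$. The equipotential hypersurface
through $x$ is quasi-umbilical at $x$ if, for some $b\in\R$, the
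restriction of $B-bg$ to $\ker\mu$ has rank at most one.
\end{dfn}

Both are closed conditions, and the first implies the second. The second
means that there is a principal curvature of multiplicity at least $n-2$.
It always holds for $n=3$, but it fails for a generic 2-jet of $V$ when
$n\geq4$. The force is certainly not planar if $F$, $BF$ and $B^2F$ are
linearly independent.

Introduce the tensors
\begin{gather*}
\tau(X,Y,Z)=(\nabla_Xq)(Y,Z)-w(Y)q(X,Z)-w(Z)q(X,Y),\\
C(X,Y,Z)=\tau(X,Y,Z)-\tau(Y,X,Z),\qquad
\Pi=\nabla\phi-\phi\otimes\phi-\phi(F)\,q .
\end{gather*}
It is verified in the Appendix that the two curvature tensors are related
by
\begin{equation}
\begin{split}
(\bar R-R)(X,Y)Z={}&C(X,Y,Z)F+q(Y,Z)BX-q(X,Z)BY\\
&+\Pi(X,Z)Y-\Pi(Y,Z)X.
\end{split}\label{curv}
\end{equation}
We do not know either of these curvatures, but both can be eliminated.

\begin{lemma}\label{lemcurv}
Put $c(Z;X)=C(JZ,Z,X)$. For all $Z,Z'$,
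\begin{equation}
\begin{split}
&c(Z;JZ')\,\mu(Z')-c(Z';JZ)\,\mu(Z)\\
&\qquad=[q]\,B(Z,JZ')-[B]\,q(Z,JZ')-[\Pi]\,g(Z,JZ'),
\end{split}\label{key}
\end{equation}
where the 2-forms on the right are evaluated on $(Z,Z')$.
\end{lemma}
\begin{proof}
We have
$g(\bar R(X,Y)JZ',Z')=e^{-2\Phi}\bar g(\bar R(X,Y)JZ',JZ')=0$. Therefore
\[
g\bigl((\bar R-R)(JZ,Z)JZ',Z'\bigr)=-g\bigl(R(JZ,Z)JZ',Z'\bigr),
\]
and this is symmetric in $Z,Z'$ by the pair symmetry of $R$. According to
(\ref{curv}), the left-hand side equals
\begin{multline*}
c(Z;JZ')\mu(Z')+q(Z,JZ')B(JZ,Z')-\Pi(Z,JZ')g(JZ,Z')\\
-q(JZ,JZ')B(Z,Z')+\Pi(JZ,JZ')g(Z,Z').
\end{multline*}
The vanishing of the skew-symmetric part of this expression is
(\ref{key}).
\end{proof}

\begin{lemma}\label{lemgamma}
Where the force is not planar, $[q]=\mu\wedge\gamma$ for a 1-form $\gamma$
with $\gamma(F)=0$, and $[\Pi]=\mu\wedge\pi$ for a 1-form $\pi$. Moreover,
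for $U\in\ker\mu$ and all $X$,
\begin{equation}
c(U;X)=-\gamma(U)B(U,X)+3J\psi(U)\,q(U,X)+\pi(U)\,g(U,X). \label{cU}
\end{equation}
\end{lemma}
\begin{proof}
For $Z,Z'\in\ker\mu$, Lemmas~\ref{lemB} and~\ref{lemcurv} give
\[
[q](Z,Z')\,B(Z,JZ')=[\Pi](Z,Z')\,g(Z,JZ').
\]
Since $J$ is positive definite and $\dim\ker\mu\geq2$, the polynomial
$g(Z,JZ')$ on $\ker\mu\oplus\ker\mu$ is irreducible. It is symmetric, so it
does not divide a non-zero skew-symmetric bilinear form.

Suppose that $[q]$ does not vanish on $\ker\mu$. Then
$B(Z,JZ')=b\,g(Z,JZ')$ for some $b$. In other words, $B-bg$ vanishes on
$\ker\mu\times\ker f$, where $f=J^{-1}\mu$. If $f$ is proportional to
$\mu$, then $B-bg$ is a symmetric product of $\mu$ with another 1-form. If
not, then $\ker\mu+\ker f=T_xM$, so $\ker\mu\cap\ker f$ lies in the kernel
of $B-bg$, and the image lies in the span of $\mu$ and $f$. In both cases
the force is planar, contrary to our assumption.

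Thus $[q]$ vanishes on $\ker\mu$, and then so does $[\Pi]$. Now put $Z=U$
in (\ref{key}) and cancel the factor $\mu(Z')$. The result is (\ref{cU}),
with $X=JZ'$.
\end{proof}

Formula (\ref{cU}) contains just enough information about $\nabla q$ to
differentiate the relation $[q]=\mu\wedge\gamma$. This is done in the
Appendix. With $\kappa=\frac14(\pi-3qJ\phi)$, the outcome is that for all
$U,U'\in\ker\mu$
\begin{equation}
\gamma(U')B(U,U)-\gamma(U)B(U,U')=\kappa(U')g(U,U)-\kappa(U)g(U,U').
\label{second}
\end{equation}

\begin{prop}\label{commute}
We have $[q]=0$ on every open set on which one of the following conditions
holds:
\begin{itemize}
\item[(a)] the equipotential hypersurfaces are nowhere quasi-umbilical;
\item[(b)] the force is nowhere planar and $\{E,I\}=0$.
\end{itemize}
\end{prop}
\begin{proof}
In both cases Lemma~\ref{lemgamma} applies, and we must show that
$\gamma=0$.

(a) Here $n\geq4$. Suppose that $\gamma=|\gamma|\,e\neq0$ at some point.
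Let $N$ be the orthogonal complement of the unit vector $e$ in $\ker\mu$,
so that $\dim N\geq2$. Taking $U,U'\in N$ orthogonal in (\ref{second})
shows that $\kappa$ vanishes on $N$. Taking $U=e$ and $U'\in N$ then gives
$B(e,N)=0$. Finally, $U\in N$ and $U'=e$ give $B=bg$ on $N$, with
$b=\kappa(e)/|\gamma|$. So $B-bg$ has rank at most one on $\ker\mu$, which
is a contradiction.

(b) Write $E=K(\xi,\xi)+\ep W$ and $I=K'(\xi,\xi)+\ep W'$, so that $K=Wq$
and $K'=\onehalf e^{-2\Phi}J^{-1}+\bar VK$. Since these are first
integrals, $dW=-2KF$ and $dW'=-2K'F$. The part of $\{E,I\}$ which is linear
in the momenta is therefore a non-zero constant times
$\ep\,g((KK'-K'K)F,\xi)$. It follows that $qJ^{-1}F=J^{-1}qF$, which means
that $[q](J^{-1}F,\cdot)=0$. As $\mu(J^{-1}F)>0$, this makes $\gamma$
proportional to $\mu$. Since $\gamma(F)=0$, we get $\gamma=0$.
\end{proof}

\section{Separation relations with two polynomials}

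We now describe the model pairs in their general form. Let
$M=M_1\times\cdots\times M_r$, with canonical coordinates
$(x_\alpha,p_\alpha)$ on $T^*M_\alpha$. Let $\rho_\alpha$ be a positive
function on $M_\alpha$ which is constant if $\dim M_\alpha>1$, and assume
that $\rho_\alpha\neq\rho_\beta$ everywhere for $\alpha\neq\beta$. Fix
integers $d_1,d_2\geq0$, and let $\cP$ be the space of pairs $P=(P_1,P_2)$
of polynomials in a variable $\lambda$ with $\deg P_i\leq d_i$.

On each factor, impose either one relation
\begin{equation}
u_\alpha(x_\alpha)P_1(\rho_\alpha)+v_\alpha(x_\alpha)P_2(\rho_\alpha)
=h_\alpha(x_\alpha,p_\alpha), \tag{I}
\end{equation}
or, if $\dim M_\alpha>1$, possibly two relations
\begin{equation}
P_1(\rho_\alpha)=h_\alpha(x_\alpha,p_\alpha),\quad
P_2(\rho_\alpha)=k_\alpha(x_\alpha,p_\alpha),\quad\mbox{where }
\{h_\alpha,k_\alpha\}=0. \tag{II}
\end{equation}
Here $h_\alpha$ and $k_\alpha$ are quadratic forms in $p_\alpha$, and the
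total number of relations must be $d_1+d_2+1$.

Let $H$ and $\ep$ be two independent constant linear combinations of the
coefficient of $\lambda^{d_1}$ in $P_1$ and that of $\lambda^{d_2}$ in
$P_2$. Let $\bar H$ and $\bar\ep$ be two independent constant linear
combinations of $P_1(0)$ and $P_2(0)$. Assume that the relations determine
$P$ uniquely when $\ep$ is prescribed, and also when $\bar\ep$ is
prescribed. Solving these linear equations, and putting
$p_\alpha=\rho_\alpha\bar p_\alpha$, we get
\begin{equation}
H=\onehalf g^{-1}(p,p)+\ep V,\qquad
\bar H=\onehalf\bar g^{-1}(\bar p,\bar p)+\bar\ep\,\bar V. \label{pair}
\end{equation}

\begin{dfn}
If $g$ and $\bar g$ in (\ref{pair}) are positive definite, we call $(g,V)$
and $(\bar g,\bar V)$ a St\"ackel pair of type $(d_1,d_2)$.
\end{dfn}

\begin{prop}\label{model}
The two systems of a St\"ackel pair correspond, and $[q]=0$. For fixed
$\ep$, the coefficients of $P$ are first integrals of $(g,V)$ in
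involution.
\end{prop}
\begin{proof}
Write the relations as $G_j:=h_j-\ell_j(P)=0$, with $\ell_j$ linear in $P$,
and let $\rho_{(j)}$ be the function $\rho_\alpha$ of the factor to which
$G_j$ belongs. The $G_j$ will always be differentiated with $P$ frozen, and
in this sense they are in involution. Implicit differentiation at fixed
$\ep$ expresses the differential of each coefficient of $P$ as a linear
combination of the $dG_j$. This proves the last assertion.

In particular, $dH=\sum c_j\,dG_j$, where the functions $c_j(x)$ are such
that $\sum c_j\ell_j=H$ on the hyperplane $\ep=0$ of $\cP$. Hence
$\sum c_j\ell_j$ vanishes on
\[
\cP'=\{P:\deg P_1<d_1,\ \deg P_2<d_2\}.
\]
The $d_1+d_2+1$ forms $\ell_j$ have rank $d_1+d_2$ on $\cP'$, so this
property determines $(c_j)\neq0$ up to a factor.

In terms of $\bar p$, the relations read
$\bar G_j:=h_j(x,\bar p)-\rho_{(j)}^{-2}\ell_j(P)=\rho_{(j)}^{-2}G_j=0$. In
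the same way, $d\bar H=\sum\bar c_j\,d\bar G_j$ at fixed $\bar\ep$, where
$\sum\bar c_j\rho_{(j)}^{-2}\ell_j$ vanishes on $\lambda\cP'$. Since
$\ell_j(\lambda P)=\rho_{(j)}\ell_j(P)$, it follows that
$\bar c_j=\sigma\rho_{(j)}c_j$ for a function $\sigma\neq0$ on $M$.

On each factor we have
$d\bar p_\alpha\wedge dx_\alpha=\rho_\alpha^{-1}dp_\alpha\wedge dx_\alpha$,
because either $\rho_\alpha$ is constant or $\dim M_\alpha=1$. Consequently,
on $G_j=0$, the Hamiltonian vector field of $\bar G_j$ for the symplectic
form $d\bar p\wedge dx$ is $\rho_{(j)}^{-1}X_{G_j}$. Therefore
$X_{\bar H}=\sigma X_H$, and the systems correspond.

Comparing velocities, we find $\bar g^{-1}=\sigma\rho_\alpha g^{-1}$ on the
factor $M_\alpha$, so $J$ is a multiple of the identity on each factor.
Comparing accelerations, we find
$\bar\ep\bar F=\sigma^2(\ep+q(\xi,\xi))F$. As $\bar\ep$ contains no
products of momenta from different factors, $q$ is block diagonal and
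commutes with $J$.
\end{proof}

A different choice of the linear combinations $(H,\ep)$ or
$(\bar H,\bar\ep)$ is a Darboux transformation of the system concerned. If
$d_2=0$, the number $P_2$ is a leading coefficient and a constant term at
the same time, and one can choose $\ep=\bar\ep=P_2$. Then $q=0$, and
Lagrange interpolation for $P_1$ yields Levi-Civita's metrics with their
separable potentials. The pairs of type $(d,0)$ thus consist of an Appell
transformation between two Darboux transformations.

\section{A flat connection with a spectral parameter}

We return to an arbitrary correspondence and assume from now on that
$[q]=0$. Let $\rho_1,\ldots,\rho_r$ be the distinct eigenvalues of $J$ and
$D_\alpha$ its eigenspaces. The operator $T=Jq$ is self-adjoint and
preserves each $D_\alpha$; denote its restriction by $T_\alpha$.

We call a point {\sl regular\/} if it has a neighbourhood in which the
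multiplicities of the eigenvalues are constant, and in which each
$T_\alpha$ is a multiple of the identity either everywhere or nowhere.
Accordingly, we say that $\alpha$ is of type~I or of type~II, and for
type~I we regard $T_\alpha$ as a function. Regular points form an open
dense set, and we work near one of them.

\begin{lemma}\label{blocks}
The $D_\alpha$ are tangent to the factors of a local product
$M_1\times\cdots\times M_r$. The function $\rho_\alpha$ depends on
$x_\alpha$ only, and is constant if $\dim M_\alpha>1$. For type~II, $\mu$
and $\phi$ vanish on $D_\alpha$. For type~I,
\begin{equation}
Y(\rho_\alpha)=-2\bigl(J\phi(Y)+T_\alpha\,\mu(Y)\bigr),\qquad
Y\in D_\alpha. \label{drho}
\end{equation}
\end{lemma}
\begin{proof}
Let $Y$ and $Z$ be sections of $D_\alpha$ and $D_\beta$, with
$\alpha\neq\beta$. Then (\ref{DJ}) gives
\begin{equation}
\begin{split}
(\rho_\beta-\rho_\alpha)\,g(\nabla_XY,Z)={}&g(X,Y)J\phi(Z)+T(X,Y)\mu(Z)\\
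&+g(X,Z)J\phi(Y)+T(X,Z)\mu(Y).
\end{split}\label{mixed}
\end{equation}
The right-hand side vanishes for $X$ in a third eigenspace, and it is
symmetric in $X,Y$ for $X\in D_\alpha$. So all sums of the $D_\alpha$ are
integrable.

Next, (\ref{DJ}) with $Z=Y\in D_\alpha$ gives
\begin{equation}
X(\rho_\alpha)\,|Y|^2=-2\bigl(g(X,Y)J\phi(Y)+T(X,Y)\mu(Y)\bigr).
\label{diag}
\end{equation}
This shows that $\rho_\alpha$ depends on $x_\alpha$ only, and it proves
(\ref{drho}). Let $\dim D_\alpha>1$. Putting $X=Y$ in (\ref{diag}), we see
that the irreducible polynomial $|Y|^2$ divides $T(Y,Y)\mu(Y)$ on
$D_\alpha$. Hence $\mu$ vanishes on $D_\alpha$ for type~II. For both types,
choosing $Y\perp X$ now gives $d\rho_\alpha=0$. For type~II, it then
follows from (\ref{diag}) that $\phi$ vanishes on $D_\alpha$.
\end{proof}

Put $J_\lambda=(J-\lambda\,\Id)^{-1}$ and consider the following matrix of
1-forms:
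\begin{equation}
\Theta_\lambda=2\begin{pmatrix}
J_\lambda J\phi & J_\lambda\mu\\
\lambda J_\lambda T\phi & J_\lambda T\mu
\end{pmatrix}. \label{Theta}
\end{equation}
It vanishes on the blocks of type~II. For $Y$ in a block $D_\alpha$ of
type~I,
\begin{equation}
\Theta_\lambda(Y)=\frac{N_\alpha(Y)}{\rho_\alpha-\lambda}
-2T_\alpha\phi(Y)\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
N_\alpha=2\begin{pmatrix}1\\T_\alpha\end{pmatrix}
\begin{pmatrix}J\phi&\mu\end{pmatrix}. \label{residue}
\end{equation}
Let $\xi_\alpha$ be the component in $D_\alpha$ of the velocity
$\xi=g^{-1}p$, and define
\[
z_\alpha(x,p_\alpha)=\begin{pmatrix}z^1_\alpha\\z^2_\alpha\end{pmatrix}
=\begin{pmatrix}g(\xi_\alpha,\xi_\alpha)\\
T(\xi_\alpha,\xi_\alpha)\end{pmatrix}.
\]
As $p_\alpha$ varies, these vectors span a subspace $Z_\alpha(x)$ of
$\R^2$. It is the line through $(1,T_\alpha)$ for type~I, and all of $\R^2$
for type~II.

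\begin{lemma}\label{transport}
For $X\in D_\beta$ with $\beta\neq\alpha$, we have at fixed $p$
\begin{equation}
X(z_\alpha)=\Theta_{\rho_\alpha}(X)\,z_\alpha. \label{Xz}
\end{equation}
For type~I and $Y\in D_\alpha$, we have $Y(T_\alpha)=-2T_\alpha\phi(Y)$.
For type~II, $z^1_\alpha$ and $z^2_\alpha$ are in involution as functions
of $(x_\alpha,p_\alpha)$.
\end{lemma}
\begin{proof}
For coordinate fields $Y,Y'$ in $D_\alpha$ and $X$ in $D_\beta$, we have
$X(g(Y,Y'))=-2g(\nabla_YY',X)$. Using (\ref{mixed}) and passing to the
inverse metric, we get
\begin{equation}
X(z^1_\alpha)=\frac{2}{\rho_\beta-\rho_\alpha}
\bigl(J\phi(X)\,z^1_\alpha+\mu(X)\,z^2_\alpha\bigr), \label{row1}
\end{equation}
which is the first row of (\ref{Xz}).

By (\ref{Killing}), $Wq$ is a Killing tensor. This means that
$\sum Wz^2_\alpha/\rho_\alpha$ is in involution with $\sum z^1_\alpha$. The
terms in this relation which are quadratic in $p_\alpha$ and linear in
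$p_\beta$ give $X(Wz^2_\alpha/\rho_\alpha)=W\,(qX)(z^1_\alpha)$. With
(\ref{row1}) applied to $qX$, and with $\mu(qX)=w(X)$, this becomes
\[
\begin{split}
X(z^2_\alpha)&=2w(X)z^2_\alpha+\frac{2\rho_\alpha}{\rho_\beta-\rho_\alpha}
\bigl(T\phi(X)z^1_\alpha+w(X)z^2_\alpha\bigr)\\
&=\frac{2}{\rho_\beta-\rho_\alpha}
\bigl(\rho_\alpha T\phi(X)z^1_\alpha+T\mu(X)z^2_\alpha\bigr).
\end{split}
\]
This is the second row of (\ref{Xz}).

The terms which are cubic in $p_\alpha$ say that $z^1_\alpha$ and
$Wz^2_\alpha/\rho_\alpha$ are in involution on $T^*M_\alpha$. For type~II,
$W$ and $\rho_\alpha$ do not depend on $x_\alpha$, and the assertion
follows. For type~I we get $Y(WT_\alpha/\rho_\alpha)=0$. Together with
(\ref{drho}) and $Y(W)=-2WT_\alpha\mu(Y)/\rho_\alpha$, this yields
$Y(T_\alpha)=-2T_\alpha\phi(Y)$.
\end{proof}

Note that, by (\ref{Xz}), the operator $X-\Theta_{\rho_\alpha}(X)$ maps
sections of $Z_\alpha$ to sections of $Z_\alpha$ whenever $X$ is tangent to
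another factor.

\begin{prop}\label{flat}
The connection $d-\Theta_\lambda$ on the trivial bundle with fibre $\R^2$
is flat, for every $\lambda$ outside the spectrum of $J$.
\end{prop}
\begin{proof}
For $\lambda=0$, the two independent linear forms
\begin{equation}
y\mapsto Wy^2,\qquad
y\mapsto\onehalf e^{-2\Phi}y^1+\bar VWy^2 \label{atzero}
\end{equation}
in the components $y^1,y^2$ of $y$ are parallel. This follows from
$dW=-2Ww$ and $d\bar V=-e^{-2\Phi}W^{-1}J^{-1}\mu$. So $d-\Theta_0$ is flat.

Let $X\in D_\alpha$ and $Y\in D_\beta$ be coordinate fields, with
$\alpha\neq\beta$. The curvature
\[
\Omega_\lambda=X(\Theta_\lambda(Y))-Y(\Theta_\lambda(X))
-\Theta_\lambda(X)\Theta_\lambda(Y)+\Theta_\lambda(Y)\Theta_\lambda(X)
\]
is rational in $\lambda$ and bounded at infinity, with at most simple poles
at $\rho_\alpha$ and $\rho_\beta$. Its upper right entry vanishes at
$\lambda=0$, and it is $O(\lambda^{-2})$ at infinity because $d\mu=0$.
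Having three zeros and at most two poles, this entry vanishes identically.
The trace of $\Omega_\lambda$ vanishes too, because by Lemma~\ref{blocks}
the form $\tr\Theta_\lambda=-\sum d\rho_\gamma/(\rho_\gamma-\lambda)$ is
closed.

A pole at $\rho_\beta$ can occur only if $\beta$ is of type~I. With
$N=N_\beta(Y)$, the coefficient of $(\rho_\beta-\lambda)^{-1}$ in
$\Omega_\lambda$ is then
\[
\bigl(X-\Theta_{\rho_\beta}(X)\bigr)N+N\,\Theta_{\rho_\beta}(X).
\]
Both of its columns lie in $Z_\beta$, so they are multiples of
$(1,T_\beta)$. The second column vanishes because the upper right entry
does, and then the first column vanishes because the trace does. The same
argument applies to $\rho_\alpha$. Hence $\Omega_\lambda=\Omega_0=0$.

It remains to consider two directions in a block $D_\alpha$ of type~I with
$\dim D_\alpha>1$. On a leaf of $D_\alpha$ we have
$\rho_\alpha\phi=-T_\alpha\mu$ by (\ref{drho}). Therefore
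$\Theta_\lambda=m(T_\alpha,\lambda)\,\mu$ there, for some matrix function
$m$. Also $d\mu=0$, and $dT_\alpha\wedge\mu=0$ on the leaf by
Lemma~\ref{transport}. Thus the curvature vanishes in these directions as
well.
\end{proof}

\section{Separability of corresponding systems}

The point now is that the connections $d-\Theta_\lambda$, taken together,
act on a finite-dimensional space of rational functions of $\lambda$. Let
$\cV_x$ be the space of all functions
\begin{equation}
y(\lambda)=\begin{pmatrix}0\\ \ep\end{pmatrix}
+\sum_{\alpha=1}^r\frac{\zeta_\alpha}{\rho_\alpha(x)-\lambda},
\qquad\ep\in\R,\quad\zeta_\alpha\in Z_\alpha(x). \label{Vx}
\end{equation}

\begin{lemma}\label{bundle}
The operator $d-\Theta_\lambda$ defines a flat connection on the vector
bundle with fibres $\cV_x$.
\end{lemma}
\begin{proof}
Let $y$ be a section and $Y\in D_\alpha$. We have to check that
$Y(y)-\Theta_\lambda(Y)y$ is again of the form (\ref{Vx}). At infinity, its
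first component vanishes and its second is bounded, as required. For
$\beta\neq\alpha$, the pole at $\rho_\beta$ is simple, with coefficient
$(Y-\Theta_{\rho_\beta}(Y))\zeta_\beta\in Z_\beta$.

If $\alpha$ is of type~II, there is nothing more to check, since
$\rho_\alpha$ is constant and $\Theta_\lambda(Y)=0$. For type~I,
(\ref{drho}) gives $N_\alpha(Y)\zeta_\alpha=-Y(\rho_\alpha)\zeta_\alpha$,
so the double pole at $\rho_\alpha$ cancels. By (\ref{residue}), the
coefficient of the simple pole is, modulo $Z_\alpha$, the vector
$\zeta^1_\alpha\,(0,\,Y(T_\alpha)+2T_\alpha\phi(Y))$. This is zero by
Lemma~\ref{transport}. Flatness follows from Proposition~\ref{flat}.
\end{proof}

\begin{prop}\label{normal}
If $[q]=0$, the two systems form a St\"ackel pair in a neighbourhood of
every regular point.
\end{prop}
\begin{proof}
Let $x^0$ be the given point, and let $\cV$ be the space of parallel
sections on a product of small balls around it. Evaluation identifies $\cV$
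with each $\cV_x$. For $y\in\cV$, put $\eta=\sum\zeta^1_\alpha$. The
leading terms of $dy=\Theta_\lambda y$ at $\lambda=\infty$ give $d\ep=0$
and $d\eta=2\ep\mu$. Hence $\ep$ and $H=\onehalf\eta+\ep V$ are constant on
each parallel section, and they are independent linear forms on $\cV$.
Similarly, the forms (\ref{atzero}), applied to $y(0)$, define two
independent linear forms $\bar\ep$ and $\bar H$ on $\cV$.

Let $\cV'\subset\cV$ be the subspace of codimension two where $H=\ep=0$. If
$y\in\cV'$, then $\lambda y$ is again of the form (\ref{Vx}) and is
parallel. So we have two linear maps $\cV'\to\cV$, the inclusion and
multiplication by $\lambda$. Every non-trivial complex linear combination
of them is injective on the complexification. By Kronecker's theorem
\cite[Ch.~XII]{Gantmacher}, such a pencil consists of two singular blocks
and nothing else. Explicitly, there exist $Y_1,Y_2\in\cV$ and
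$d_1,d_2\geq0$ such that
\[
P\mapsto P_1(\lambda)Y_1+P_2(\lambda)Y_2
\]
is an isomorphism $\cP\to\cV$ which maps $\cP'$ onto $\cV'$. The forms
$H,\ep$ vanish on $\cP'$, so they are combinations of the leading
coefficients. The forms $\bar H,\bar\ep$ vanish on $\lambda\cP'$, so they
are combinations of $P_1(0)$ and $P_2(0)$.

Given $(x,p,\ep)$, take $\zeta_\alpha=z_\alpha(x,p_\alpha)$ in (\ref{Vx}),
and let $P$ represent the parallel section through this element of $\cV_x$.
Then $H$ has the value $\onehalf g^{-1}(p,p)+\ep V$. Moreover,
\[
y(0)=\bigl(g(J^{-1}\xi,\xi),\ \ep+q(\xi,\xi)\bigr),
\]
so $\bar\ep$ and $\bar H$ have the values $E$ and $I$ of (\ref{EI}). By
Proposition~\ref{basic}, this means that
$\bar H=\onehalf\bar g^{-1}(\bar p,\bar p)+\bar\ep\bar V$ with
$p_\alpha=\rho_\alpha\bar p_\alpha$.

Let $Y_{i\alpha}(x)\in Z_\alpha(x)$ be the coefficient of
$(\rho_\alpha-\lambda)^{-1}$ in $Y_i$. Comparing poles, we find
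\begin{equation}
P_1(\rho_\alpha)\,Y_{1\alpha}(x)+P_2(\rho_\alpha)\,Y_{2\alpha}(x)
=z_\alpha(x,p_\alpha),\qquad\alpha=1,\ldots,r. \label{sep}
\end{equation}
These are $\sum\dim Z_\alpha=\dim\cV-1=d_1+d_2+1$ scalar relations.
Together with $\ep$, or with $\bar\ep=Wy^2(0)$, they determine $y$ and
hence $P$.

It remains to see that the relations are separated. Fix $x_\alpha$,
$p_\alpha$ and $P$. As functions of the remaining coordinates $x_\beta$,
the three vectors $Y_{1\alpha}$, $Y_{2\alpha}$ and $z_\alpha$ satisfy the
same linear equations (\ref{Xz}); for the first two, this is because $Y_1$
and $Y_2$ are parallel. Hence (\ref{sep}) is equivalent to the relation
obtained from it by putting $x_\beta=x^0_\beta$ for all $\beta\neq\alpha$.

For type~I, the first component of this new relation is of the form (I),
and the second component is a multiple of the first. For type~II,
$Y_{1\alpha}$ and $Y_{2\alpha}$ span $\R^2$, since $\zeta_\alpha$ in
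(\ref{Vx}) is arbitrary. They do not depend on $x_\alpha$, since
$\Theta_\lambda$ vanishes on $D_\alpha$. Solving for $P_1(\rho_\alpha)$ and
$P_2(\rho_\alpha)$, we therefore obtain constant linear combinations of
$z^1_\alpha$ and $z^2_\alpha$, which are in involution by
Lemma~\ref{transport}. These are relations of the form (II).
\end{proof}

By Propositions~\ref{model} and~\ref{normal}, St\"ackel pairs are locally,
on an open dense set, exactly the correspondences for which $J$ and $q$
commute. Combining this with Proposition~\ref{commute}, we arrive at our
main result. By a quadratic integral we mean a first integral which is the
sum of a quadratic form in the momenta and a function on $M$.

\begin{thm}
Let $(g,V)$ be a natural system with $n\geq3$ degrees of freedom, and let
$x_0$ be a point with $dV(x_0)\neq0$. Assume that one of the following
conditions holds:
\begin{itemize}
\item[(a)] the equipotential hypersurface through $x_0$ is not
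quasi-umbilical at $x_0$;
\item[(b)] the force is not planar at $x_0$, and any two quadratic
integrals defined near $x_0$ are in involution.
\end{itemize}
If a natural system $(\bar g,\bar V)$ with non-vanishing force corresponds
to $(g,V)$ near $x_0$, then the two systems locally form a St\"ackel pair
on an open dense subset of a neighbourhood of $x_0$. Conversely, the two
systems of any St\"ackel pair correspond.
\end{thm}

The hypotheses concern the given system $(g,V)$ only. The following
consequence is the counterpart, for systems with forces, of the
integrability theorem of Matveev and Topalov \cite{MT}.

\begin{cor}
In the situation of the Theorem, suppose that $\bar g$ has $n$ distinct
eigenvalues with respect to $g$ at $x_0$. Then, near every point of an open
dense subset of a neighbourhood of $x_0$, both systems have $n$ independent
quadratic integrals in involution, and their Hamilton-Jacobi equations
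separate in the same orthogonal coordinates.
\end{cor}
\begin{proof}
All factors $M_\alpha$ have dimension one, and each $h_\alpha$ is a
non-zero multiple of $p_\alpha^2$, because $g$ is positive definite. After
division by that multiple, the relations take the form (\ref{intro}). For
fixed $\ep$, or for fixed $\bar\ep$, they are classical St\"ackel relations
with an invertible St\"ackel matrix.
\end{proof}

We call an equilibrium {\sl non-resonant\/} if the square roots, real or
imaginary, of the $n$ eigenvalues of the Hessian of $V$ are linearly
independent over $\mathbb Q$.

\begin{cor}
Let $(g,V)$ be real analytic on a connected manifold of dimension $n\geq3$,
and assume that it has a non-resonant equilibrium. Let $(\bar g,\bar V)$ be
any smooth natural system which corresponds to it on an open set where the
forces do not vanish. Then the two systems locally form a St\"ackel pair on
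an open dense subset of that set.
\end{cor}
\begin{proof}
The eigenvalues of $B$ at the equilibrium are distinct and non-zero. Hence
$F\wedge BF\wedge B^2F$ does not vanish identically, and by analyticity the
force is non-planar on an open dense set.

The equations for a quadratic integral form an analytic linear system of
finite type, so their local solutions are analytic and can be continued
along every path. Continue two of them along the same path to the
equilibrium. Their Poisson bracket is a first integral which is odd in the
momenta. If it were not zero, its Taylor term of lowest degree would be an
integral of the linearized system. By non-resonance, such an integral is a
polynomial in the energies of the $n$ normal modes, so it is even in the
momenta. The bracket therefore vanishes, and condition (b) holds on an open
dense set.
\end{proof}

\section{Examples}

The difference between the old and the new types is already considerable
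for $n=3$. For type $(2,0)$, the rows of the St\"ackel matrix are
$u_i(\rho_i^2,\rho_i,1)$, which is Levi-Civita's special form. For type
$(1,1)$, with $H$ the leading coefficient of $P_1$ and $\ep$ that of $P_2$,
the rows are $(u_i\rho_i,u_i,v_i)$. Up to inequalities, this is an
arbitrary St\"ackel matrix.

Our first example is a simple pair of type $(1,1)$ which exists in every
dimension. Take coordinates $x>0$, $y\in\R$ and $z\in\R^m$, where
$m=n-2\geq1$. The first factor is the $x$-axis, with $\rho=1+1/x$. The
second is the $(y,z)$-space, with constant eigenvalue~1. The relations are
\[
-xP_1(\rho)-x^4P_2(\rho)=\onehalf p_x^2,\qquad
P_1(1)=\onehalf p_y^2,\qquad P_2(1)=\onehalf|p_z|^2 .
\]
Write $P_1=\onehalf p_y^2+(1-\lambda)H$ and
$P_2=\onehalf|p_z|^2-(1-\lambda)\ep$, and put $\bar H=P_1(0)$ and
$\bar\ep=-P_2(0)$. The resulting systems are
\begin{equation}
g=dx^2+\frac{dy^2}{x}+\frac{|dz|^2}{x^4},\qquad
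\bar g=\frac{dx^2}{\rho^2}+\frac{dy^2}{\rho x}+\frac{|dz|^2}{\rho x^4},
\qquad V=\bar V=x^3. \label{ex}
\end{equation}
The same formulas work with $y\in\R^k$, and for $k,m\geq2$ they give a
system which satisfies condition (a) of the Theorem.

\begin{prop}
For every $n\geq3$, the systems (\ref{ex}) correspond. On no open set can
the second be obtained from the first by a finite chain of Appell and
Darboux transformations, even if nonconservative systems are admitted as
intermediate steps.
\end{prop}
\begin{proof}
The systems correspond by Proposition~\ref{model}. The Darboux transforms
of $(g,V)$ have the metrics $G=(\alpha+\beta x^3)g$, and $\bar g$ is not
conformal to $g$. It therefore suffices to show that every local scKt $J$
of such a metric $G$ is a constant multiple of the identity. Indeed, an
Appell transformation then merely rescales metric and force by constants.

Write $G=ds^2+f_1^2dy^2+f_2^2|dz|^2$, and let a prime denote $d/ds$. The
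eigenvalues of the Ricci operator in the directions of $s$, $y$ and $z$ are
the negatives of
\[
\frac{f_1''}{f_1}+m\frac{f_2''}{f_2},\qquad
\frac{f_1''}{f_1}+m\frac{f_1'f_2'}{f_1f_2},\qquad
\frac{f_2''}{f_2}+\frac{f_1'f_2'}{f_1f_2}+(m-1)\frac{f_2'^{\,2}}{f_2^2}.
\]
These are rational functions of $x$. To see that they are distinct, let
$x\to0$, changing the sign of $G$ if necessary. If $\alpha\neq0$, then
$f_1$ and $f_2$ behave like $s^{-1/2}$ and $s^{-2}$, and the three leading
terms are $s^{-2}$ times
\[
6m+\tfrac34,\qquad m+\tfrac34,\qquad 4m+3.
\]
If $\alpha=0$, the exponents are $2/5$ and $-1/5$, and the leading terms
are $(5s)^{-2}$ times
\[
6m-6,\qquad -2m-6,\qquad m+3.
\]
In both cases the three numbers are distinct for every integer $m\geq1$.

A scKt commutes with the Ricci operator \cite{KM}. So $J$ preserves the
three distributions, and in particular $Je=j_0e$ for $e=\partial_s$. Write
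the scKt condition as $(\nabla_XJ)Y=G(X,Y)\,a+G(a,Y)X$, for some vector
field $a$. With $X=Y=e$ it gives $a=\onehalf j_0'e$. With $Y=e$ and $X$
tangent to the block warped by $f_i$, it gives $X(j_0)=0$ and
\[
(f_i'/f_i)(j_0-J)X=\onehalf j_0'X .
\]
Hence $J$ acts on that block as a scalar $j_i$. This scalar is constant,
because $a$ is orthogonal to the block. It follows that $j_0-j_i=c_if_i^2$
with constants $c_i$, so $c_1f_1^2-c_2f_2^2$ is constant. In other words,
$(\alpha+\beta x^3)(c_1x^3-c_2)$ is a constant multiple of $x^4$. This
forces $c_1=c_2=0$.
\end{proof}

Our second example shows that the Theorem would be false without a
condition on the force. Consider the isotropic oscillator $\ddot x=-\ep x$
in Euclidean space; its force is planar and its equipotential hypersurfaces
are spheres. Let $Q$ be a positive definite symmetric matrix which is not a
multiple of the identity, and put
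\[
u=1+Q(x,x),\qquad \bar x=x/\sqrt u,\qquad d\bar t=dt/u .
\]
A direct calculation gives
\[
\frac{d^2\bar x}{d\bar t^2}=-E\bar x,\qquad
E=\ep u+u\,Q(\xi,\xi)-Q(x,\xi)^2,
\]
and $E$ is a first integral. So the oscillator corresponds to its pull-back
under $x\mapsto\bar x$. Here $q=Q-u^{-1}Qx\otimes Qx$ and
$J=\Id+x\otimes Qx+Qx\otimes x+O(|x|^4)$, from which
\[
[q]=x\wedge Q^2x+O(|x|^4).
\]
The analytic form $[q]$ is thus not identically zero. By
Proposition~\ref{model}, this correspondence is nowhere a St\"ackel pair.

\section{Appendix}

We first verify (\ref{curv}). With $\Delta=\bar\nabla-\nabla$, the vector
$(\bar R-R)(X,Y)Z$ is obtained from
$(\nabla_X\Delta)(Y,Z)+\Delta(X,\Delta(Y,Z))$ by subtracting the same
expression with $X$ and $Y$ interchanged. Since $\nabla\phi$ is symmetric,
(\ref{Delta}) gives, modulo terms symmetric in $X,Y$,
\begin{align*}
(\nabla_X\Delta)(Y,Z)&\equiv(\nabla_X\phi)(Z)\,Y+(\nabla_Xq)(Y,Z)\,F
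+q(Y,Z)\,BX,\\
\Delta(X,\Delta(Y,Z))&\equiv\bigl(\phi(Y)\phi(Z)+\phi(F)q(Y,Z)\bigr)X
+w(X)q(Y,Z)\,F .
\end{align*}
Formula (\ref{curv}) follows, because $C(X,Y,Z)$ is obtained in the same
way from $(\nabla_Xq)(Y,Z)+w(X)q(Y,Z)$.

We now prove (\ref{second}). Fix $U,U'\in\ker\mu$ at a point. For a 1-form
$\alpha$ and a symmetric tensor $S$, write
\[
\langle\alpha,S\rangle=\alpha(U')S(U,U)-\alpha(U)S(U,U').
\]
We compute $(\nabla_U[q])(U,U')$ in two ways. From $[q]=\mu\wedge\gamma$
and $\nabla\mu=B$, it equals $\langle\gamma,B\rangle$. From the definition
of $[q]$, it is the sum of two contributions. The first is, by (\ref{DJ}),
\begin{multline*}
q((\nabla_UJ)U,U')-q(U,(\nabla_UJ)U')\\
=\langle J\phi,q\rangle-\langle qJ\phi,g\rangle
-w(U')q(U,JU)+w(U)q(U,JU').
\end{multline*}
The second is, by the definition of $\tau$,
\begin{multline*}
(\nabla_Uq)(JU,U')-(\nabla_Uq)(U,JU')\\
=-\langle Jw,q\rangle+w(U')q(U,JU)-w(U)q(U,JU')+\theta,
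\end{multline*}
where $\theta=\tau(U,JU,U')-\tau(U,U,JU')$. Therefore
\begin{equation}
\langle\gamma,B\rangle=-\langle J\psi,q\rangle-\langle qJ\phi,g\rangle
+\theta. \label{twoways}
\end{equation}

To find $\theta$, note that $\tau$ is symmetric in its last two arguments,
and that its cyclic sum vanishes by (\ref{Killing}). Let $c'$ be the
derivative of $s\mapsto c(U+sU';U)$ at $s=0$. Using these two properties of
$\tau$, we get
\begin{align*}
c'&=C(JU',U,U)+C(JU,U',U)\\
&=-3\tau(U,U,JU')+2\tau(JU,U,U')+\tau(U,JU,U'),\\
c(U;U')&=\tau(JU,U,U')-\tau(U,JU,U').
\end{align*}
Hence $3\theta=c'-2c(U;U')$, and the right-hand side is known from
(\ref{cU}). A term $\alpha(U)S(U,X)$ in $c(U;X)$ contributes
$\langle\alpha,S\rangle$ to it, so that
\[
3\theta=-\langle\gamma,B\rangle+3\langle J\psi,q\rangle
+\langle\pi,g\rangle .
\]
When this is substituted in (\ref{twoways}), the terms
$\langle J\psi,q\rangle$ cancel. We are left with
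$4\langle\gamma,B\rangle=\langle\pi-3qJ\phi,g\rangle$, which is
(\ref{second}).

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Albouy}
A.\ Albouy, Projective dynamics and first integrals,
\emph{Regul.\ Chaotic Dyn.} \textbf{20} (2015) 247--276.

\bibitem{AZ}
A.\ Albouy and L.\ Zhao, Darboux inversions of the Kepler problem,
\emph{Regul.\ Chaotic Dyn.} \textbf{27} (2022) 253--280.

\bibitem{Appell}
P.\ Appell, De l'homographie en m\'ecanique,
\emph{Amer.\ J.\ Math.} \textbf{12} (1890) 103--114.

\bibitem{Benenti}
S.\ Benenti, Special symmetric two-tensors, equivalent dynamical systems,
cofactor and bi-cofactor systems, \emph{Acta Appl.\ Math.} \textbf{87}
(2005) 33--91.

\bibitem{Blaszak}
M.\ B{\l}aszak, Separable systems with quadratic in momenta first
integrals, \emph{J.\ Phys.\ A: Math.\ Gen.} \textbf{38} (2005) 1667--1685.

\bibitem{BKiM}
A.V.\ Bolsinov, V.\ Kiosak and V.S.\ Matveev, A Fubini theorem for
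pseudo-Riemannian geodesically equivalent metrics,
\emph{J.\ London Math.\ Soc.} \textbf{80} (2009) 341--356.

\bibitem{BKM}
C.P.\ Boyer, E.G.\ Kalnins and W.\ Miller, St\"ackel-equivalent integrable
Hamiltonian systems, \emph{SIAM J.\ Math.\ Anal.} \textbf{17} (1986)
778--797.

\bibitem{CR}
C.M.\ Chanu and G.\ Rastelli, Block-separation of variables: a form of
partial separation for natural Hamiltonians, \emph{SIGMA} \textbf{15}
(2019) 013.

\bibitem{CS}
M.\ Crampin and W.\ Sarlet, A class of nonconservative Lagrangian systems
on Riemannian manifolds, \emph{J.\ Math.\ Phys.} \textbf{42} (2001)
4313--4326.

\bibitem{Darboux}
G.\ Darboux, Remarque sur la communication pr\'ec\'edente,
\emph{C.\ R.\ Acad.\ Sci.\ Paris} \textbf{108} (1889) 449--450.

\bibitem{Gantmacher}
F.R.\ Gantmacher, \emph{The theory of matrices}, Vol.~2
(Chelsea, New York) (1959).

\bibitem{GZ}
I.M.\ Gelfand and I.\ Zakharevich, Webs, Lenard schemes, and the local
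geometry of bi-Hamiltonian Toda and Lax structures, \emph{Selecta Math.}
\textbf{6} (2000) 131--183.

\bibitem{KM}
V.\ Kiosak and V.S.\ Matveev, Complete Einstein metrics are geodesically
rigid, \emph{Commun.\ Math.\ Phys.} \textbf{289} (2009) 383--400.

\bibitem{LC}
T.\ Levi-Civita, Sulle trasformazioni delle equazioni dinamiche,
\emph{Ann.\ di Mat.} (2) \textbf{24} (1896) 255--300.

\bibitem{LA}
A.\ Lichnerowicz and D.\ Aufenkamp, The general problem of the
transformation of the equations of dynamics,
\emph{J.\ Rational Mech.\ Anal.} \textbf{1} (1952) 499--520.

\bibitem{Lundmark}
H.\ Lundmark, Higher-dimensional integrable Newton systems with quadratic
integrals of motion, \emph{Studies in Appl.\ Math.} \textbf{110} (2003)
257--296.

\bibitem{MB}
K.\ Marciniak and M.\ B{\l}aszak, Non-Hamiltonian systems separable by
Hamilton-Jacobi method, \emph{J.\ Geom.\ Phys.} \textbf{58} (2008)
557--575.

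\bibitem{MT}
V.S.\ Matveev and P.J.\ Topalov, Trajectory equivalence and corresponding
integrals, \emph{Regul.\ Chaotic Dyn.} \textbf{3} (1998) 30--45.

\bibitem{Painleve}
P.\ Painlev\'e, M\'emoire sur la transformation des \'equations de la
dynamique, \emph{J.\ Math.\ Pures Appl.} (4) \textbf{10} (1894) 5--92.

\bibitem{SW}
W.\ Sarlet and G.\ Waeyaert, Driven cofactor systems and Hamilton-Jacobi
separability, arXiv:1109.4274 (2011).

\bibitem{Thomas}
T.Y.\ Thomas, On the transformation of the equations of dynamics,
\emph{J.\ Math.\ and Phys.} \textbf{25} (1946) 191--208.

\end{thebibliography}
}
\end{document}
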